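\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Calabi-Yau fibrations with few singular fibers]{Triviality of fibered Calabi-Yau varieties with few singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for a fibration of a klt Calabi-Yau pair in Fujiki's class $\mathcal{C}$ to be a holomorphic fiber bundle over the regular part of its base. It involves only the monodromy of the volume form in codimension one, and comes from lower bounds for this monodromy which hold for every fibration. In the Moishezon case a finite base change makes the bundle trivial.
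\end{abstract}
\maketitle

\section{Introduction}
Let $f:X\to Y$ be a fibration, that is, a surjective holomorphic map with connected fibers between normal compact complex varieties. We put $m=\dim Y$, $d=\dim X-m$, and assume that $m,d>0$. Tosatti and Zhang \cite{TZ} proved that if $X$ and $Y$ are K\"ahler manifolds, $K_X$ is trivial and $f$ is a submersion, then $f$ is a holomorphic fiber bundle and $K_Y$ is torsion. When $X$ is projective, they showed that a finite unramified base change turns $f$ into a product.

Here we ask how much of the hypothesis is needed. We allow singular fibers, singularities on $X$ and $Y$, and a boundary divisor. We also require only that $X$ be in class $\mathcal{C}$, i.e.\ bimeromorphic to a compact K\"ahler manifold. For manifolds the result is the following.

\begin{theorem}\label{smooth}
Let $f:X\to Y$ be a fibration between compact complex manifolds, with $X$ in class $\mathcal{C}$ and $K_X$ torsion. Let $D$ be the reduced divisorial part of the set of critical values of $f$. If $D=0$, or if $-(K_Y+D)$ is pseudoeffective, then $f$ is a holomorphic fiber bundle and $K_Y$ is torsion. If in addition $X$ is Moishezon, then $f$ becomes a product over a finite unramified covering of $Y$.
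\end{theorem}

To state the general result, call $(X,\Delta)$ a \emph{Calabi-Yau pair} if $X$ is a normal compact variety in class $\mathcal{C}$, $\Delta$ is an effective $\mathbb{Q}$-divisor, the pair is klt, and some multiple $N(K_X+\Delta)$ is trivial. An $N$-th root $\Omega$ of a generator is a multivalued holomorphic volume form on $X^*=X_{\reg}\setminus\Supp\Delta$. In local coordinates $y$ on $Y_{\reg}$, the \emph{periods} of $f$ are the integrals of $\Omega/f^*dy$ over $d$-cycles in the general fibers (see section \ref{sect1} for the precise definition). For a prime divisor $P\subset Y$, let $m_P\in\{1,2,\dots,\infty\}$ be the order of the monodromy of the periods around $P$, and set
$$D_f=\sum_P\Big(1-\frac{1}{m_P}\Big)P.$$
If $X^*\to Y$ is a topological fiber bundle near a general point of $P$, then $m_P=1$. In particular $D_f\leq D$ in Theorem \ref{smooth}. We say that $f$ is a \emph{bundle} over $U\subset Y$ if, locally over $U$, the pair $(X,\Delta)$ is biholomorphic to the product of the base with a fixed pair $(F,\Delta_F)$.

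\begin{theorem}\label{main}
Let $(X,\Delta)$ be a Calabi-Yau pair and $f:X\to Y$ a fibration. The following are equivalent:
\begin{itemize}
\item[(i)] $D_f=0$;
\item[(ii)] $-(K_Y+D)$ is pseudoeffective for some reduced divisor $D\geq D_f$;
\item[(iii)] $f$ is a bundle over $Y_{\reg}$.
\end{itemize}
They imply that $Y$ is klt and $K_Y$ is torsion. More generally, if the Iitaka dimension satisfies $\kappa(Y,K_Y+D_f)\leq0$, then $f$ is a bundle over $Y_{\reg}\setminus\Supp D_f$, and $(Y,\Delta_Y)$ is a Calabi-Yau pair for some $\Delta_Y\leq D_f$ with the same support as $D_f$.
\end{theorem}

Behind this are two inequalities valid for all fibrations. Let $\var(f)$ be the generic rank of the Weil-Petersson form of $f$; for smooth K\"ahler fibers without boundary this is the number of moduli. Let $B_f=\sum(1-c_P)P$, where $c_P$ is the log canonical threshold of $f^*P$ with respect to $(X,\Delta)$ over a general point of $P$. Thus $-(K_Y+B_f)$ is the moduli part in the canonical bundle formula.

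\begin{theorem}\label{ineq}
For every fibration of a Calabi-Yau pair we have
$$\kappa(Y,K_Y+D_f)\geq\var(f),$$
and
\begin{equation}\label{arak}
K_Y+D_f+\frac{2}{d}\,(K_Y+B_f)\quad\text{is pseudoeffective.}
\end{equation}
\end{theorem}

For example, if $f$ is semistable in codimension one then $B_f=0$, so the discriminant is at least $(1+\frac2d)$ times the anticanonical class. The constant $2/d$ does not depend on $m$. It is optimal for all $m$ when $d\leq4$ (Remark \ref{sharp}); we do not determine the best constant for larger $d$.

Our last result concerns base change. Write $q(F)$ for the irregularity of a resolution of $F$.

\begin{theorem}\label{base}
Suppose that a fibration of a Calabi-Yau pair is a bundle over a nonempty Zariski open set $U\subset Y_{\reg}$, with fiber $(F,\Delta_F)$. Then $A=\Aut^0(F,\Delta_F)$ is a compact complex torus, and over some finite unramified covering $\ti{U}\to U$ the bundle is the flat bundle defined by a homomorphism $\pi_1(\ti{U})\to A$. We can take this homomorphism to be trivial if $X$ is Moishezon, or if $q(F)=0$, or if all finite unramified coverings of $U$ have $b_1=0$.
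\end{theorem}

Theorem \ref{main} fails for log canonical pairs and outside class $\mathcal{C}$, and in (iii) we cannot replace $Y_{\reg}$ by $Y$ (Remark \ref{fail}). The last condition in Theorem \ref{base} cannot be weakened to $b_1(U)=0$, even for torus fibers. This corrects one clause of \cite[Theorem 1.3]{TZ} (Remark \ref{igusa}).

Much is known when $X$ is a projective manifold. Viehweg-Zuo \cite{VZ1} showed that a fibration over $\mathbb{P}^1$ with $\kappa(X)\geq0$ has at least three singular fibers. Park \cite{Pa} extended this to higher dimensional bases, proving on log smooth models that $K_Y+(1-\delta)D$ is pseudoeffective for some $\delta>0$. Product structures over bases with nonnegative canonical class were obtained by Ambro \cite{Am} and Koll\'ar-Larsen \cite{KL}; see also \cite{Zh}. The projective case of Theorem \ref{smooth} is essentially a combination of these results. The first inequality of Theorem \ref{ineq} is of Kebekus-Kov\'acs type; for smooth projective families, with the whole discriminant in place of $D_f$, see Taji \cite{Ta}. Over a curve, \eqref{arak} is a form of the classical Arakelov inequality \cite{De2,VZ2}, and inequalities between slopes or intersection numbers over higher dimensional bases appear in \cite{VZ3,KT}. We have not found \eqref{arak} in the literature for $m\geq2$, even for projective manifolds. For singular K\"ahler pairs, \cite{MWWZ} constructs a particular locally constant fibration, whereas our $f$ is arbitrary.

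The argument of \cite{TZ} uses a K\"ahler metric of nonnegative Ricci curvature on $Y$, which is not available here. As in the work of Kawamata, Ambro and Campana \cite{Kaw,Am,Ca}, we instead compare $Y$ with a variety of general type, the image of a period map. On this image we construct a volume form with curvature at least $2/d$ times the Weil-Petersson form, starting from the Higgs subsheaf used in \cite{VZ2}. We multiply it by the Bergman kernel of the fibers of the period map, and bound the product by the method of Berndtsson-P\u{a}un \cite{BP}.

Section \ref{sect1} introduces the periods and treats the case when they are constant. Theorems \ref{main} and \ref{ineq} are proved in section \ref{sect2}, and Theorems \ref{base} and \ref{smooth} in section \ref{sect3}.

\section{Preliminary results}\label{sect1}
Class $\mathcal{C}$ is stable under products, subvarieties, images and finite coverings. A Zariski open set is \emph{big} if its complement has codimension at least two. Divisors on $Y$, including $K_Y$, are regarded as $\mathbb{Q}$-line bundles on $Y_{\reg}$. Their sections are taken there, and \emph{pseudoeffective} means that there is a singular metric on $Y_{\reg}$ with plurisubharmonic (psh) weights. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\ov{\partial}$, and $|u|^2$ for the volume form of a holomorphic form $u$ of top degree.

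A psh function on a big open subset of a normal variety extends to the whole variety \cite{GR}, so on $Y$ it is constant. Applying this to the logarithm of the norm of a section gives:
\begin{equation}\label{mp}
\parbox{0.82\textwidth}{if $-L$ is pseudoeffective, then nonzero sections of positive multiples of $L$ have no zeros, and $\kappa(Y,L)\leq0$.}
\end{equation}

\subsection*{Hodge theory}
We use variations of Hodge structure with an integral lattice and a real polarization. Let $\mathcal{E}=\bigoplus\mathcal{E}^{p,q}$ be the sum of the Hodge bundles, with its Hodge metric and Higgs field $\theta$. The endomorphisms $\theta_\xi$ commute and lower $p$ by one. The period domain $\mathcal{D}$ is homogeneous under a real Lie group $G$, with compact stabilizers. It has an invariant Hermitian metric $\omega_H$ for which a horizontal vector $\xi$ has length $|\theta_\xi|$. We need the following facts.
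\begin{itemize}
\item[(H1)] The curvature of $\mathcal{E}$ is $\langle R_{\xi\ov{\xi}}s,s\rangle=|\theta_\xi s|^2-|\theta_\xi^*s|^2$ \cite{Gr,Sc}. So the top Hodge bundle is Griffiths semipositive, and holomorphic subbundles of $\ker\theta$ are Griffiths seminegative.
\item[(H2)] On a horizontal submanifold of $\mathcal{D}$, the metric $\omega_H$ is K\"ahler, has nonpositive bisectional curvature, and satisfies $\Ric\leq-c\,\omega_H$ with $c>0$ \cite[Theorem 1.2]{Lu}. Horizontal holomorphic maps from the polydisc $\mathbb{D}^m$ to $\mathcal{D}$ are uniformly Lipschitz for the Poincar\'e metric \cite{GS}.
\item[(H3)] A horizontal holomorphic map to $\mathcal{D}$ extends across a simple normal crossing divisor \cite[Theorem 9.5]{Gr}, \cite[(4.11)]{Sc}.
\item[(H4)] Over a Zariski open subset of a compact K\"ahler manifold, the complex local system is semisimple and its isotypic components are subvariations \cite[\S7]{Sc}, \cite[1.12, 1.13]{De2}.
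\item[(H5)] For a surjective holomorphic map from a compact K\"ahler manifold $W$, a holomorphic form on a general fiber whose class is monodromy invariant is the restriction of a holomorphic form on $W$. This is \cite[4.1.1]{De1}, with the mixed Hodge theory of \cite{Fu3} in the K\"ahler case.
\end{itemize}

\subsection*{The periods}
From now on $f:X\to Y$ is a fibration of a Calabi-Yau pair. Take $N$ minimal. The connected unramified $\mu_N$-covering $X_1^*\to X^*$ on which $\Omega$ is single valued extends to a normal finite covering $X_1\to X$. Choose an equivariant modification $W\to X_1$ with $W$ a compact K\"ahler manifold. To get one, take any K\"ahler modification $W_0$ and resolve equivariantly the closure of the image of $w\mapsto(gw)_{g\in\mu_N}$ in $W_0^N$. The klt condition says that $\int|\Omega|^2<\infty$, so $\Omega$ is holomorphic on $W$. It transforms by a character $\chi$ of $\mu_N$.

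Let $h:W\to Y$ be the induced map. Choose a Zariski open set $Y^\circ\subset Y_{\reg}$ over which $h$ is a submersion; we shrink it freely. An invariant K\"ahler class polarizes $\mathbb{H}=R^dh_*\mathbb{C}$ over $Y^\circ$, through the Lefschetz decomposition. Locally $\Omega=h^*dy\wedge\Omega_y$, with $\Omega_y$ a nonzero holomorphic $d$-form on the fiber $W_y$. Then
$$\sigma=dy\otimes[\Omega_y]$$
is a global holomorphic section of $K_Y\otimes\mathcal{E}^{d,0}$ on $Y^\circ$. Its Hodge norm is the volume form $e^{-\psi}|dy|^2$, where $e^{-\psi}=\int_{W_y}|\Omega_y|^2$, and this has finite total mass.

Fix $y_0\in Y^\circ$, and let $T\subset\mathbb{H}_{y_0}$ be the span of all parallel transports of the classes $[\Omega_y]$. It is a representation of $\pi_1(Y^\circ)$. By definition, $m_P$ is the order on $T$ of a small loop $\gamma_P$ around a general point of $P$. This does not depend on $W$, since pullback by a modification is injective in cohomology.

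\begin{lemma}\label{top}
If $X^*\to Y$ is a topological fiber bundle near a general point of $P$, then $m_P=1$.
\end{lemma}
\begin{proof}
The covering space $X_1^*$ is also a fiber bundle there, so $\gamma_P$ acts trivially on $H^d(X^*_{1,y})$. Let $W^*\subset W$ be the preimage of $X_1^*$. We may assume that its complement is a divisor with relative simple normal crossings over $Y^\circ$. The kernels of $H^d(W_y)\to H^d(W_y^*)$ form a subvariation $\mathbb{K}$. It is spanned by images of Gysin maps, so it has no $(d,0)$ part. Hence $T\subset\mathbb{K}_{y_0}^\perp$, and $T$ injects into $H^d(W^*_{y_0})$. The image of $[\Omega_y]$ in $H^d(W_y^*)$ is pulled back from $X^*_{1,y}$, so $\gamma_P$ fixes $[\Omega_y]$ for $y$ in an open set near $P$. By the identity theorem these classes span $T$.
\end{proof}

\begin{lemma}\label{anti}
The $\chi$-eigenbundle $\lambda$ of $\mathcal{E}^{d,0}$ has rank one. The weights $\psi$ extend to psh weights for $-K_Y$ on $Y_{\reg}$, and
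\begin{equation}\label{cbf}
0\leq dd^c\psi\leq\omega_{WP}+[B_f].
\end{equation}
Here the Weil-Petersson form $\omega_{WP}$ is the Chern form of $\lambda$ on $Y^\circ$, extended by zero.
\end{lemma}
\begin{proof}
For general $y$, the fiber $X_y$ is normal and connected, and an element of $\lambda_y$ has the form $g\,\Omega_y$ with $g$ meromorphic on $X_y$. Since $\Delta\geq0$, the form $|\Omega_y|^2$ is locally bounded below on a big open subset of $X_y$. As $g\,\Omega_y$ is $L^2$, the function $g$ is holomorphic, hence constant. So $\lambda$ has rank one. It is an orthogonal direct summand of $\mathcal{E}^{d,0}$, and (H1) gives $dd^c\psi=\omega_{WP}\geq0$ on $Y^\circ$.

Let $P\subset Y$ be a prime divisor, and let $Q\subset X$ be a prime divisor dominating it, with coefficient $a\geq0$ in $\Delta$. Near a general point of $Q$ there are coordinates in which $f=(x_1^k,x_2,\dots,x_m)$. There $\Omega_y$ is a unit times $x_1^{1-k-a}dx_{m+1}\wedge\dots\wedge dx_{m+d}$. Thus $\psi$ is bounded above near each point of a Zariski open subset of $P$. It therefore extends as a psh function to a big open set, and then to $Y_{\reg}$.

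By the support theorem for closed positive currents, $dd^c\psi=\omega_{WP}+\sum b_P[P]$. If $t$ is a local equation for $P$, then $e^{-\psi}\geq C^{-1}|t|^{-2b_P}$. For $c<c_P$ the function $|t|^{-2c}e^{-\psi}$ is integrable near a general point of $P$. Hence $b_P\leq1-c_P$.
\end{proof}

We say that the periods are \emph{constant} if $\dim T=1$ and $\pi_1(Y^\circ)$ acts on $T$ through a finite group. In this case $f$ can be trivialized by vector fields, an idea which goes back to Calabi and Bogomolov; compare also \cite{Kaw,Am}.

\begin{lemma}\label{const}
If the periods are constant, then $(Y,\Delta_Y)$ is a Calabi-Yau pair for some $\Delta_Y\leq D_f$ with the same support as $D_f$, and $f$ is a bundle over $U=Y_{\reg}\setminus\Supp D_f$.
\end{lemma}
\begin{proof}
Write $\sigma=\alpha\otimes e$, where $e$ is a finitely valued flat section of $\lambda$. Its Hodge norm is constant. So $\alpha$ is a finitely valued canonical form with $\int|\alpha|^2<\infty$, and a power of it is a meromorphic pluricanonical form on $Y_{\reg}$. Near a general point of $P=\{t=0\}$, the form $\alpha$ is a unit times $t^{-b_P}dy$, with $b_P<1$ rational of denominator $m_P$. Lemma \ref{anti} gives $b_P\geq0$. Thus $\Delta_Y=\sum b_PP$ is at most $D_f$ and has the same support, and $K_Y+\Delta_Y$ is torsion. The pair is klt because $|\alpha|^2$ has finite mass.

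The monodromy of $e$ defines a finite covering $Y_1\to Y$, unramified over $U$. The pullback of $h^{-1}(U)$ to $Y_1$ is Zariski open in a compact K\"ahler manifold, namely a resolution of a finite covering of $W$. Let $B\subset U$ be a small coordinate ball, and choose a branch of $e$ on it. By (H5) there is a holomorphic $d$-form $\eta$ on $h^{-1}(B)$ which represents $e$ on general fibers. After averaging, $\eta$ transforms by $\chi$. We have $\Omega=h^*\alpha\wedge\eta$, and $\alpha$ is holomorphic on $B$. Define meromorphic vector fields $v_1,\dots,v_m$ by
\begin{equation}\label{vf}
\iota_{v_i}\Omega=h^*(\iota_{\partial/\partial y_i}\alpha)\wedge\eta.
\end{equation}
They are $\mu_N$-invariant, so they descend to $f^{-1}(B)$. Wedging \eqref{vf} with $h^*dy_j$ shows that $v_i$ lifts $\partial/\partial y_i$.

Let $Q=\{x_1=0\}$ be a prime divisor in $f^{-1}(B)$, with coefficient $a\in[0,1)$ in $\Delta$. Near a general point of $Q$, the covering $X_1\to X$ is given by $x_1=w^k$, and $\Omega$ is a unit times $x_1^{-a}dx$. The form \eqref{vf} is holomorphic on $h^{-1}(B)$, hence on the regular part of $X_1$ over $B$. Writing $v_i=\sum v^j\partial/\partial x_j$, we obtain
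$$\mathrm{ord}_Q\,v^1\geq a,\qquad \mathrm{ord}_Q\,v^j\geq a-1+\tfrac1k>-1\quad(j>1).$$
These orders are integers. So $v_i$ has no pole along $Q$, and is tangent to $Q$ if $a>0$. By normality $v_i$ is a holomorphic vector field on $f^{-1}(B)$. It has a local flow \cite{Kau}, which preserves $\Delta$. Since $f$ is proper, $(y,x)\mapsto\exp(y_1v_1)\cdots\exp(y_mv_m)x$ is defined for small $y$ and all $x\in X_0$, and is the required trivialization.
\end{proof}

\section{Proof of theorems \ref{main} and \ref{ineq}}\label{sect2}
Both theorems will follow from Lemma \ref{const} and the next result.

\begin{theorem}\label{key}
If the periods are not constant, then $\kappa(Y,K_Y+D_f)\geq\max(1,\var(f))$, and $K_Y+D_f$ has a singular metric on $Y_{\reg}$ with curvature current $\Theta\geq\frac2d\,\omega_{WP}$.
\end{theorem}

We first construct a proper period map. Let $\Lambda\subset\pi_1(Y^\circ)$ be the normal subgroup generated by the $\gamma_P^{m_P}$ with $m_P<\infty$, and let $\mathbb{V}\subset\mathbb{H}$ be the local system of $\Lambda$-invariants. It is defined over $\mathbb{Q}$, is stable under $\mu_N$, and contains $T$. It is a sum of isotypic components, hence a polarized subvariation by (H4). From now on $\mathcal{E}$ and $\mathcal{D}$ refer to $\mathbb{V}$. The monodromy group $\Gamma$ of $\mathbb{V}$ preserves a lattice, so it is discrete in $G$, although the polarization is only real. Its congruence subgroup $\Gamma'$ of level $3$ is torsion free, so $\Gamma'\backslash\mathcal{D}$ is a manifold.

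Let $Y'\to Y$ be the normal finite Galois covering defined by $\Gamma'$. Choose a modification $\hat{Y}\to Y'$ with $\hat{Y}$ a compact K\"ahler manifold, such that the preimage $\Sigma$ of $Y\setminus Y^\circ$ under $\pi:\hat{Y}\to Y$ is a simple normal crossing divisor. Let $\Sigma_\infty$ be the union of the components of $\Sigma$ around which $\pi^*\mathbb{V}$ has nontrivial monodromy, and put $S=\hat{Y}\setminus\Sigma_\infty$.

The order of $\gamma_P$ in $\Gamma$ is exactly $m_P$. If this is finite, then $Y'\to Y$ has ramification index $m_P$ over $P$, because $\Gamma'$ is torsion free, and the local monodromy upstairs is trivial. If it is infinite, the local monodromy upstairs is nontrivial. Hence, over a big open subset $Y''\subset Y_{\reg}$, the map $\pi$ is finite and
\begin{equation}\label{hur}
K_{\hat{Y}}+\Sigma_\infty=\pi^*(K_Y+D_f).
\end{equation}

By (H3) the period map extends to $p:S\to\Gamma'\backslash\mathcal{D}$. Griffiths' argument \cite{Gr} shows that $p$ is proper. Indeed, otherwise there are points $x_j\notin\Sigma$ converging to a point on a component of $\Sigma_\infty$, with $p(x_j)$ convergent. The circles through $x_j$ around this component have Poincar\'e length tending to zero. By (H2) their images are eventually contractible, so the local monodromy is trivial, a contradiction.

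Thus $Z=p(S)$ is an irreducible analytic set; let $r=\dim Z$. The group $\mu_N$ acts on the tautological flat bundle over $\Gamma'\backslash\mathcal{D}$ and preserves the Hodge filtration along $Z$. So $\pi^*\lambda$ is the pullback of a Hermitian line bundle on $Z$, which we also call $\lambda$, with Chern form $\omega_{WP}$. In particular $r\geq\var(f)$. If $r=0$, then $\Gamma'$ fixes a point of $\mathcal{D}$ and is trivial, and $\lambda$ is flat, so the periods are constant. We therefore assume $r\geq1$.

Let $Z^\circ\subset Z_{\reg}$ be the Zariski open set of regular values of $p$, and $S^\circ=p^{-1}(Z^\circ)$. Locally $Z^\circ$ is a horizontal submanifold of $\mathcal{D}$. For a semipositive volume form $\mu$, we write $dd^c\log\mu$ for $dd^c$ of the logarithm of its density in holomorphic coordinates.

\begin{lemma}\label{vol}
There is a continuous semipositive volume form $\mu\not\equiv0$ on $Z^\circ$ with $\mu\leq C\omega_H^r$ and $dd^c\log\mu\geq\frac2d\,\omega_{WP}$.
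\end{lemma}
\begin{proof}
For $z\in Z^\circ$, let $s$ generate $\lambda_z$, and let $\mathcal{G}_z\subset\mathcal{E}_z$ be the smallest $\theta$-invariant subspace containing $s$. Let $\ell=\max_z\dim\mathcal{G}_z$. On a Zariski open set these spaces form a subbundle $\mathcal{G}$ of rank $\ell$. For a basis $e=(e_1,\dots,e_r)$ of $T_zZ$ and $I\in\mathbb{N}^r$, put $\theta_e^I=\theta_{e_1}^{I_1}\cdots\theta_{e_r}^{I_r}$. Fix a set $\mathcal{I}$ of $\ell$ multi-indices such that the vectors $\theta_e^Is$, $I\in\mathcal{I}$, are independent for some $z$ and $e$. For any $z$ and any basis $\ve$ of $T_z^*Z$, with dual basis $e$, define
$$\Psi_z(\ve)=\Big(\bigwedge_{I\in\mathcal{I}}\theta_e^Is\Big)^{\otimes2}\otimes s^{-2\ell}\otimes(\ve_1\wedge\dots\wedge\ve_r)^{\otimes d\ell}.$$
This does not depend on $s$. It is a homogeneous rational function of $\ve\in(T_z^*Z)^{\oplus r}$, regular where $t=\det\ve$ is nonzero.

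We claim that it is a polynomial. It suffices to show that it is bounded near each point where $\ve$ has rank $r-1$. There the singular value decomposition expresses the $e_i$ as linear combinations, with bounded coefficients, of vectors $t^{-1}\xi_1,\xi_2,\dots,\xi_r$ with all $\xi_j$ bounded. So the wedge product is a combination, with bounded coefficients, of terms
$$t^{-\sum_{a}J^a_1}\;\theta_\xi^{J^1}s\wedge\dots\wedge\theta_\xi^{J^\ell}s,\qquad J^1,\dots,J^\ell\in\mathbb{N}^r.$$
Let $M=\theta_{\xi_1}|_{\mathcal{G}_z}$. In a nonzero term, the factors with $J_1^a\geq k$ are independent vectors in the image of $M^k$. Since $M^{d+1}=0$, the Jordan blocks of $M$ have sizes $n_i\leq d+1$, and therefore
$$\sum_aJ_1^a\leq\sum_{k\geq1}\operatorname{rank}M^k=\sum_i\frac{n_i(n_i-1)}{2}\leq\frac{d\ell}{2}.$$
The pole of the squared wedge product is thus cancelled by the last factor of $\Psi_z$. This proves the claim.

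Let $b$ be the degree of this polynomial. Then $\Psi$ is a nonzero holomorphic section of
$$\mathrm{Sym}^b(T_Z^{\oplus r})\otimes\big(\textstyle\bigwedge^\ell\mathcal{E}\big)^{\otimes2}\otimes\lambda^{-2\ell}\otimes K_Z^{d\ell}$$
over $Z^\circ$. Write locally $\Psi=\Psi'\otimes s^{-2\ell}\otimes(dz)^{d\ell}$, with $s$ a holomorphic frame. On a Zariski open set $\Psi'$ takes values in $\mathrm{Sym}^b(T_Z^{\oplus r})\otimes(\det\mathcal{G})^2$. The first factor is Griffiths seminegative by (H2). The second is seminegative by (H1): the maps $\theta_\xi|_{\mathcal{G}}$ are nilpotent, so the Higgs field of $\bigwedge^\ell\mathcal{E}$ kills $\det\mathcal{G}$. Hence $\log|\Psi'|^2$ is psh on that open set, and so on $Z^\circ$. The globally defined form
$$\mu=\big(|\Psi'|^2\,|s|^{-4\ell}\big)^{1/(d\ell)}|dz|^2$$
then satisfies $dd^c\log\mu\geq-\frac2d\,dd^c\log|s|^2=\frac2d\,\omega_{WP}$.

Finally, $U(r)$ is Zariski dense in the space of matrices. So the norm of a polynomial of degree $b$ is bounded by a constant times its maximum on unitary coframes. On these $|\theta_{e_i}|=1$, which gives $\mu\leq C\omega_H^r$.
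\end{proof}

We now pass from $Z$ to $S$. The fibers $S_z$ of $p$ over $Z^\circ$ are compact K\"ahler manifolds, possibly disconnected or finite. Their Bergman kernels are
$$\beta(x)=\sup\Big\{|u(x)|^2\ :\ u\in H^0(S_z,K_{S_z}),\ \int_{S_z}|u|^2\leq1\Big\},\qquad z=p(x).$$
The section $\pi^*\sigma$ of $K_S\otimes p^*\lambda$ is $L^2$, so it is holomorphic on all of $S$. Restricting it to general fibers shows that $\beta\not\equiv0$. Locally $\beta$ is the squared norm of the evaluation functional. This is a holomorphic section of the pullback of $(p_*K_{S^\circ/Z^\circ})^*$, which is Griffiths seminegative by (H1). So $\beta$ is continuous and $\log\beta$ is psh. The volume forms $\nu=\beta\cdot p^*\mu$ and $\nu_H=\beta\cdot p^*\omega_H^r$ on $S^\circ$ therefore satisfy
\begin{equation}\label{curv}
\nu\leq C\nu_H,\qquad dd^c\log\nu\geq\tfrac2d\,p^*\omega_{WP},\qquad dd^c\log\nu_H\geq c\,p^*\omega_H,
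\end{equation}
for some $c>0$.

\begin{lemma}\label{bound}
There is a constant $C$ such that $j^*\nu_H\leq C|dx|^2$ at the origin, for every open embedding $j:\mathbb{D}^m\to S$ with $j(0)\in S^\circ$.
\end{lemma}
\begin{proof}
Fix $o\in\mathcal{D}$ and a coordinate ball $\{|w|<\delta\}$ centered at $o$, with $\delta\leq\frac12$ and coordinates orthonormal at $o$. Lift $p\circ j$ to $\phi:\mathbb{D}^m\to\mathcal{D}$, and translate by $G$ so that $\phi(0)=o$. By (H2) there is $\rho>0$, independent of $j$, such that $\phi$ maps $B=\rho\,\mathbb{D}^m$ into this ball. After a unitary change of coordinates, the image of $d\phi_0$ is spanned by the first $r$ coordinate vectors. Put $g=(w_1,\dots,w_r)\circ\phi:B\to\mathbb{C}^r$ and $dg=dg_1\wedge\dots\wedge dg_r$. Near $0$, the maps $g$ and $\phi$ have the same fibers, and $\phi^*\omega_H^r\leq C_r|dg|^2$.

By continuity and Sard's theorem, it is enough to prove the bound at points $x$ close to $0$ for which $g(x)$ is a regular value of $g$. Let $V$ be the connected component of $g^{-1}(g(x))$ through $x$. By the identity theorem $\phi$ is constant on $V$, so $j(V)$ is open in a fiber $S_z$. Let $u$ be a canonical form on $S_z$ of norm at most $1$. Restrict it to $V$, and extend it by zero to the other components of $g^{-1}(g(x))$.

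Since $B$ is pseudoconvex and $|g-g(x)|\leq1$, the Ohsawa-Takegoshi-Manivel theorem \cite{OT,Dm2} gives a holomorphic $m$-form $\ti{u}$ on $B$ which equals $u\wedge dg$ along $V$ and satisfies $\int_B|\ti{u}|^2\leq C_r\int_V|u|^2\leq C_r$. The mean value inequality bounds $|u\wedge dg|^2$ at $x$ in terms of $m$ and $\rho$. Taking the supremum over $u$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take coordinates on $\hat{Y}$ with $\Sigma_\infty=\{t_1\cdots t_k=0\}$, where $k\geq0$. Apply Lemma \ref{bound} to polydiscs centered at $t$, whose first $k$ radii are $|t_1|,\dots,|t_k|$ and whose other radii are fixed. We get
\begin{equation}\label{growth}
\nu_H\leq C|t_1\cdots t_k|^{-2}|dt|^2.
\end{equation}
So $\nu$ and $\nu_H$ define metrics on $K_{\hat{Y}}+\Sigma_\infty$ whose weights are locally bounded above, and hence psh, on all of $\hat{Y}$. The curvature inequalities \eqref{curv} persist as inequalities of currents, because their right hand sides have no mass on proper analytic subsets. Using \eqref{hur}, average the weights of $\nu$ over the fibers of $\pi$. This gives psh weights for $K_Y+D_f$ on $Y''$. They extend to $Y_{\reg}$, and have curvature $\Theta\geq\frac2d\,\omega_{WP}$.

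It remains to show that $\kappa(Y,K_Y+D_f)\geq r$. We use Demailly's estimate \cite[Th\'eor\`eme 5.1]{Dm1}. Let $L$ be a line bundle on a complete K\"ahler manifold, with a singular metric whose curvature dominates a continuous form $\gamma\geq0$. Then every $\ov{\partial}$-closed $L$-valued $(m,1)$-form $\zeta$ with $\int|\zeta|^2_\gamma<\infty$ equals $\ov{\partial}w$ for some $w$ in $L^2$. Note that $S$ has a complete K\"ahler metric.

Choose a coordinate ball $\{|z|<1\}\Subset Z^\circ$ and a canonical form $u$ on its preimage which is nonzero at a point $x_0$ over $z=0$; we can take $\pi^*\sigma$ divided by a frame of $\lambda$. Let $\tau$ be a cutoff function on the ball, equal to $1$ near $0$. For large $k$, the metric $\nu_H^{1-k}|z|^{-2(r+1)\tau}$ on $(k-1)K_S$ has curvature at least $\gamma=p^*\omega_H$. For $g\in\{1,z_1,\dots,z_r\}$ put $\zeta=\ov{\partial}(\tau gu^k)$. It has compact support and vanishes near $z=0$. Moreover $|\ov{\partial}\tau|_\gamma$ is bounded, and $|u|^2\leq C\nu_H$ on the support of $\tau$ by the definition of $\beta$. So we can solve $\ov{\partial}w=\zeta$.

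The section $s_g=\tau gu^k-w$ of $kK_S$ is holomorphic, and $\int|s_g|^2\nu_H^{1-k}<\infty$. By \eqref{growth} it extends to a section of $k(K_{\hat{Y}}+\Sigma_\infty)$. Near $x_0$ the section $w$ is holomorphic and $|w|^2|z|^{-2(r+1)}$ is integrable, so $w=O(|z|^2)$. Hence the ratios $s_{z_i}/s_1=z_i+O(|z|^2)$ have independent differentials at $x_0$. By \eqref{hur}, the Iitaka dimension of the pullback of $K_Y+D_f$ to $Y'$ is at least $r$. Its section ring is integral over the subring of Galois invariants, so $\kappa(Y,K_Y+D_f)\geq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
If the periods are constant, then $\omega_{WP}=0$, and $K_Y+D_f\sim_{\mathbb{Q}}D_f-\Delta_Y\geq0$ by Lemma \ref{const}. Together with Theorem \ref{key}, this gives in all cases the first inequality, and a metric on $K_Y+D_f$ with curvature $\Theta\geq\frac2d\,\omega_{WP}$. By \eqref{cbf}, the current $\Theta+\frac2d([B_f]-dd^c\psi)$ is positive. It is the curvature of a metric on the divisor in \eqref{arak}.
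\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa(Y,K_Y+D_f)\leq0$, then the periods are constant by Theorem \ref{key}, and Lemma \ref{const} gives the last assertion.

Lemma \ref{top} shows that (iii) implies (i), and Lemma \ref{anti} shows that (i) implies (ii), with $D=0$. Assume (ii). By \eqref{mp} we have $\kappa(Y,K_Y+D_f)\leq\kappa(Y,K_Y+D)\leq0$, so the last assertion applies. Then $K_Y+D\sim_{\mathbb{Q}}D-\Delta_Y$. This divisor is effective with support $D$, because the coefficients of $\Delta_Y$ are less than $1$. By \eqref{mp} again, $D=0$. So $D_f=\Delta_Y=0$, which gives (iii) and the statement about $Y$.
\end{proof}

\begin{rk}\label{sharp}
Both bounds on the singular fibers are attained.

(a) On $\mathbb{P}^m$, condition (ii) says that $\deg D\leq m+1$. Let $V\to\mathbb{P}^m$ be the cyclic covering of degree $m+2$ branched along a smooth hypersurface $D$ of degree $m+2$, so that $K_V$ is trivial. Let $\mu_{m+2}$ act on $V\times V$ by $(\zeta,\zeta^{-1})$. The quotient has transversal $A_{m+1}$ singularities. Its crepant resolution is a Calabi-Yau manifold fibered over $\mathbb{P}^m$, with singular fibers only over $D$. Compare the examples in \cite[\S7]{Pa}.

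(b) For $d\leq4$, let $f:\mathbb{P}^1_y\times(\mathbb{P}^1)^d\to\mathbb{P}^1_y$ be the projection, let $D=\{0,1,\infty\}$, and put
$$\Delta'=\frac12\sum_{i=1}^d\{x_i\in\{0,1,\infty,y\}\},\qquad\Delta=\Delta'+\frac{4-d}{6}f^*D.$$
By inversion of adjunction $\Delta'+f^*D$ is log canonical. So $\Delta$ defines a Calabi-Yau pair, and $B_f=\frac{4-d}{6}D$. We have $\deg(K_Y+B_f)=-d/2$, and $\deg(K_Y+D_f)\leq1$ by Lemma \ref{top}. Hence no constant larger than $2/d$ works in \eqref{arak}. Multiplying source and target by an abelian variety gives examples for every $m$.
\end{rk}

\begin{rk}\label{fail}
The following examples show the limits of Theorem \ref{main}.

(a) Let $E$ be an elliptic curve. Blow up $E\times E\times\mathbb{P}^1$ along the curves $\{(y,0,0)\}$ and $\{(y,y,\infty)\}$, and let $\Delta$ be the strict transform of $E\times E\times\{0,\infty\}$. The pair is log canonical, $K_X+\Delta\sim0$, and the first projection is a submersion on $X$ and on $\Delta$. But only the fiber over $0$ contains a rational $(-2)$-curve. Failures of this kind for log canonical pairs were found in \cite{BFPT}.

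(b) Pull back the twistor family of a K3 surface by the double covering $C\to\mathbb{P}^1$ from a hyperelliptic curve of genus $3$, as in \cite{Fe}. The total space has trivial canonical bundle and submerses onto $C$, but is not a fiber bundle over it. So class $\mathcal{C}$ cannot be dropped.

(c) If $E$ has an automorphism of order $3$ fixing the origin, the crepant resolution of $E^3/\mu_3$ fibers over $Y=E^2/\mu_3$. It is a bundle over $Y_{\reg}$, while the fibers over the nine singular points contain planes.
\end{rk}

\section{The finite base change}\label{sect3}
We use two theorems of Fujiki. First, the irreducible components of the Douady space of a compact space in class $\mathcal{C}$ are compact \cite{Fu1}. Second \cite[\S\S2, 5]{Fu2}, for a manifold $M$ in class $\mathcal{C}$, the group $\Aut^0(M)$ is Zariski open in such a component, and its operations and its action extend meromorphically. Stabilizers of subvarieties are Zariski closed, and so have finitely many components. The natural homomorphism to $\Alb(M)$ maps a connected Zariski closed subgroup onto a subtorus, with linear algebraic kernel.

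\begin{proof}[Proof of Theorem \ref{base}]
Let $\ti{F}\to F$ be the functorial resolution. Then $\Aut^0(\ti{F})=\Aut^0(F)$ by Blanchard's lemma, and $A$ is a Zariski closed subgroup. Elements of $A$ multiply the pluricanonical form $\Omega_y^N$ on $F$ by constants, so they preserve the finite measure $|\Omega_y|^2$.

Suppose that the kernel of $A\to\Alb(\ti{F})$ is infinite. Then it contains a group $\mathbb{C}$ or $\mathbb{C}^*$ whose action extends meromorphically to $\mathbb{P}^1\times\ti{F}$. Let $g$ be the element $2$ of this group. For general $x$, the sequence $g^kx$ converges, necessarily to a fixed point of $g$. By Poincar\'e recurrence, almost every $x$ is a limit point of this sequence. Thus $g$ is the identity, which is absurd. So the kernel is finite, and $A$ is a compact torus of dimension at most $q(F)$.

Let $\mathcal{P}\to U$ be the principal bundle of isomorphisms $(F,\Delta_F)\to(X_y,\Delta_y)$. Identify $F$ with a fiber $X_{y_0}$, and let $\mathcal{P}^0$ be the connected component containing the identity. Taking graphs maps the connected manifold $\mathcal{P}^0$ holomorphically to the Douady space of $F\times X$, and hence into one compact irreducible component. So $\mathcal{P}^0_{y_0}$ lies in a compact subset of the Douady space of $F\times F$. As $\Aut(F)$ is Zariski open in the latter, $\mathcal{P}^0_{y_0}$ meets only finitely many components of $\Aut(F)$. It therefore consists of finitely many components of $\Aut(F,\Delta_F)$. Thus $U_1=\mathcal{P}^0/A$ is a finite unramified covering of $U$, and $X\times_YU_1$ is associated with the principal $A$-bundle $\mathcal{P}^0\to U_1$.

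Extend $X\times_YU_1$ to a finite covering of $X$, and let $X'$ be a K\"ahler modification of its functorial resolution. Since the structure group $A$ is connected, the monodromy on $H^1(\ti{F})$ is trivial. By (H5) and the bimeromorphic invariance of $H^1$, the map $\Alb(\ti{F})\to\Alb(X')$ has finite kernel. So the composition $i:A\to\Alb(X')$ has finite kernel too. The Albanese map of $X'$ is holomorphic on the regular part of $X\times_YU_1$. Fix $x_0\in F_{\reg}$, and compose this map with evaluation at $x_0$. We obtain a holomorphic map
$$a:\mathcal{P}^0\to\Alb(X'),\qquad a(\phi g)=a(\phi)+i(g)\quad(g\in A).$$
If $R$ is a complex linear left inverse of $di$, then $R\circ da$ is a closed holomorphic connection form on $\mathcal{P}^0$. Hence the bundle is flat, with monodromy $\pi_1(U_1)\to A$.

If $q(F)=0$, then $A$ is trivial. If $b_1(U_1)=0$, the monodromy is finite, and a further finite covering kills it. If $X$ is Moishezon, then $\Alb(X')$ is an abelian variety. Poincar\'e reducibility gives a homomorphism $j:\Alb(X')\to A$ such that $j\circ i$ is an isogeny. A component $\ti{U}$ of $(j\circ a)^{-1}(0)$ is then a finite unramified covering of $U_1$ over which $\mathcal{P}^0$ has a section.
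\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Ehresmann's theorem and Lemma \ref{top} give $D_f\leq D$. So condition (i) or (ii) of Theorem \ref{main} holds, and $Y_{\reg}=Y$. The last assertion is Theorem \ref{base} with $U=Y$.
\end{proof}

\begin{rk}\label{igusa}
Theorem 1.3 of \cite{TZ} asserts triviality after a finite covering when $F$ is a torus and $b_1(Y)=0$. Its proof needs $\pi_1(Y)$ to be finite, and $b_1(Y)=0$ alone is not enough. Let $M\to E$ be a surjective homomorphism with connected kernel from a nonprojective two-dimensional torus to an elliptic curve, as in \cite[Remark 4.2]{TZ}. Choose a $2$-torsion point $\tau\in M$ with nonzero image in $E$. Following Igusa's construction, let $H=(\mathbb{Z}/2)^2$ act on $M^3$ and $E^3$ by
$$(a,b,c)\mapsto(a+\tau,-b,-c),\qquad(a,b,c)\mapsto(-a,b+\tau,-c+\tau).$$
Both actions are free. The manifold $X=M^3/H$ is K\"ahler with trivial canonical bundle. It is a bundle of abelian threefolds over the projective manifold $Y=E^3/H$, which has $b_1(Y)=0$. If this bundle became trivial on a finite covering, then $X$, and hence $M$, would be projective.
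\end{rk}

\end{document}
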